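\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}

\title{\bf A short proof of Hamiltonicity for generating graphs of large almost simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $G$ be a finite almost simple group whose socle $S$ is of Lie type, with $G/S$ cyclic. Iorio recently showed that, if $G$ is large enough, then its non-identity elements can be listed around a circle so that any two consecutive ones generate $G$. We give a short proof of this theorem. We start from a circular list that works modulo $S$, and show that any non-generating consecutive pair can be removed by exchanging two elements of one coset. The argument needs no matching theorem, no bound on $|G/S|$, and no rate of convergence for the probability of generation.
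\end{abstract}

\medskip

\noindent {\bf Keywords}\\
generating graphs; Hamiltonian cycles; almost simple groups; random generation

\bigskip
\noindent {\bf 2020 Mathematics Subject Classification}\\
{\it Primary}: 05C25, 20D60. {\it Secondary}: 05C45, 20P05.

\section{Introduction}

Finite simple groups are rich in generating pairs. Almost all pairs of elements of a large simple group generate it (\cite{Dixon}, \cite{KL}, \cite{LS}), and every non-identity element of a finite simple group belongs to a generating pair (\cite{GK}, \cite{Stein}). Burness, Guralnick and Harper \cite{BGH} showed that the latter property holds for a finite group exactly when all its proper quotients are cyclic.

Such results can be read in the \emph{generating graph} $\Gamma(G)$, the graph on $G\setminus\{1\}$ in which distinct elements $x,y$ are joined when $\langle x,y\rangle=G$. The theorem of \cite{BGH} describes when $\Gamma(G)$ has no isolated vertex. It is expected that $\Gamma(G)$ is then even \emph{Hamiltonian}, that is, that some cycle passes through all its vertices.

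\begin{conj}[Breuer, Guralnick, Lucchini, Mar\'oti, Nagy; \cite{BGLMN}, Conjecture 1.6]
A finite group of order at least $4$ has a Hamiltonian generating graph precisely when each of its proper quotients is cyclic.
\end{conj}

The cases settled in \cite{BGLMN} include solvable groups, large simple groups, large symmetric groups, and almost simple groups with sporadic socle. The remaining large almost simple groups were treated by Iorio, whose theorem we reprove here.

\begin{theoremA}[Iorio, \cite{Iorio}]
There is an absolute constant $s_0$ such that $\Gamma(G)$ is Hamiltonian whenever $G$ is a finite almost simple group whose socle $S$ is of Lie type, $G/S$ is cyclic and $|S|\geq s_0$.
\end{theoremA}

As $S\leq G\leq\operatorname{Aut}(S)$, it makes no difference whether $|S|$ or $|G|$ is required to be large.

The proof in \cite{Iorio} separates the vertices into good and bad ones. It threads the bad vertices onto a path that meets all cosets of $S$ equally often, covers the remaining vertices by a second path through repeated use of Hall's theorem, adjusts the ends of that path, and joins the two. For the first path to fit, the proportion of non-generating pairs in a suitable pair of cosets must be small compared with $|G/S|^{-2}$. This is deduced from a quantitative estimate of Harper and Quick \cite{HQ}, together with bounds on $|\operatorname{Out}(S)|$ and $|S|$.

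We replace this construction by a single exchange of two vertices. Each of our counts involves at most five cosets, so the size of $G/S$ plays no role, and the qualitative theorem of Lucchini and Morini \cite{LM} from 2002 can be used in place of \cite{HQ}. Like \cite{Iorio}, we also use a theorem of Fulman, Garzoni and Guralnick \cite{FGG}.

Three ideas are taken from \cite{Iorio}: the division into good and bad vertices, the order in which the cosets are visited, and keeping the bad vertices apart. Improving an embedding by exchanging two vertices is a classical device in graph packing, due to Catlin \cite{Catlin} and to Sauer and Spencer \cite{SS}. Our contribution is to observe that this device, applied within a coset and only to good vertices, produces the whole cycle.

Section 2 states the two probabilistic theorems, Section 3 contains the proof, and Section 4 records what the argument gives for other groups.

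\section{Preliminaries}

The first estimate concerns the generating pairs that contain a given element.

\begin{theorem}[\cite{FGG}, Theorem 1.1]\label{FGGth}
There is an absolute constant $\delta\in(0,1]$ with the following property. If $S$ is a finite simple group of Lie type of large enough order and $a,b\in\operatorname{Aut}(S)$ with $a\neq1$, then at least $\delta|S|$ elements $y\in bS$ satisfy $\langle a,y\rangle=\langle S,a,b\rangle$.
\end{theorem}

The second concerns random pairs. For a normal subgroup $N$ of a finite $2$-generated group $G$, let $P_2(G,N)$ be the probability that a uniformly random pair in $G^2$ generates $G$, given that its image generates $G/N$.

\begin{theorem}[\cite{LM}, main theorem, for pairs]\label{LMth}
For every $\varepsilon>0$ there is a constant $c$ such that $P_2(G,N)\geq1-\varepsilon$ whenever $G$ is a finite $2$-generated group with a unique minimal normal subgroup $N$ and $|N|\geq c$.
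\end{theorem}

Gasch\"utz observed that every generating pair $(X,Y)$ of $G/N$ lifts to the same number of generating pairs of $G$ (\cite{Gaschutz}, proof of Satz 1; see also the introduction of \cite{LM}). Hence $P_2(G,N)$ is also the proportion of generating pairs in each such set $X\times Y$. We use these results only through the following consequence.

\begin{coroll}\label{input}
Let $G$ be a finite almost simple group with socle $S$ of Lie type and $G/S$ cyclic, and put $k=\delta|S|/6$. If $|S|$ is large enough, then for any two cosets $X,Y$ of $S$, possibly equal, which together generate $G/S$:
\begin{enumerate}[label={\rm(\roman*)}]
\item each $x\in X\setminus\{1\}$ generates $G$ with at least $6k$ elements of $Y$;
\item at most $k^2/4$ pairs in $X\times Y$ fail to generate $G$.
\end{enumerate}
\end{coroll}

\begin{proof}
Part (i) is Theorem~\ref{FGGth}, and it shows in particular that $G$ is $2$-generated. Part (ii) then follows from Theorem~\ref{LMth} with $\varepsilon=\delta^2/144$ and Gasch\"utz's observation.
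\end{proof}

\section{The proof of Theorem A}

Let $G$, $S$ and $k$ be as in Corollary~\ref{input}, with $|S|$ large enough for (i) and (ii) to hold. Put $m=|S|$ and $n=|G/S|\geq1$, and fix $g\in G$ with $G/S=\langle gS\rangle$. Note that $0<k\leq m/6$ and $m>18$.

\medskip
\noindent\textbf{Idea of the proof.} We place the vertices around a circle, running repeatedly through the cosets $gS,g^2S,\ldots$ and keeping the few bad vertices apart. If two consecutive vertices fail to generate $G$, then one of them is good, and we exchange it with another good vertex of its coset. The exchange requires four edges of $\Gamma(G)$, of which at most one involves a bad vertex, and this leaves room for a suitable choice.

\subsection{Good and bad vertices}

For $x\in G$, set
$$
T(x)=xgS\cup xg^{-1}S\cup gS\cup g^{-1}S,
\qquad
F(x)=\{y\in T(x):\langle x,y\rangle\neq G\}.
$$
The set $T(x)$ depends only on $xS$, and each of its cosets generates $G/S$ together with $xS$. A vertex $x$ of $\Gamma(G)$ is \emph{good} if $|F(x)|\leq k$, and \emph{bad} otherwise.

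\begin{lemma}\label{few}
Each coset of $S$ contains at most $k$ bad vertices.
\end{lemma}

\begin{proof}
For a coset $X$, Corollary~\ref{input}(ii) gives $\sum_{x\in X}|F(x)|\leq4\cdot k^2/4=k^2$. Each bad vertex of $X$ contributes more than $k$ to this sum.
\end{proof}

\subsection{Circular arrangements}

Let $L=nm-1$ be the number of vertices of $\Gamma(G)$.

\begin{definition}[Arrangement]
An \emph{arrangement} is an ordering $x_1,\ldots,x_L$ of $G\setminus\{1\}$, read cyclically, such that $x_i\in g^iS$ for $1\leq i\leq L$, and at most one of any three consecutive vertices is bad.
\end{definition}

In every arrangement,
\begin{equation}\label{next}
vS\subseteq T(u)\quad\text{whenever $u$ and $v$ stand next to each other.}
\end{equation}
This is clear if $\{u,v\}=\{x_i,x_{i+1}\}$ with $i<L$. It holds for $\{u,v\}=\{x_L,x_1\}$ because $x_L\in g^{-1}S$ and $x_1\in gS$.

\begin{lemma}\label{exists}
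An arrangement exists.
\end{lemma}

\begin{proof}
We place the bad vertices one at a time, using only the positions $1,\ldots,L-2$. For a bad vertex in $g^rS$, at least $m-3$ of these positions $i$ satisfy $i\equiv r\pmod n$. Call such an $i$ \emph{blocked} if position $i+t$ is already occupied for some $t\in\{0,\pm1,\pm2\}$. The occupant is then a bad vertex of $g^{r+t}S$, so by Lemma~\ref{few} each value of $t$ blocks at most $k$ positions. Since $5k\leq5m/6<m-3$, some position is not blocked, and we use it.

For every $r$, the number of $i\in\{1,\ldots,L\}$ with $i\equiv r\pmod n$ equals $|g^rS\setminus\{1\}|$. We can therefore fill the empty positions with the good vertices of the appropriate cosets. The positions of any two bad vertices differ by at least $3$, and $x_{L-1}$ and $x_L$ are good, so the result is an arrangement.
\end{proof}

\subsection{The exchange}

A \emph{gap} in an arrangement is a pair of cyclically consecutive vertices that does not generate~$G$.

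\begin{lemma}\label{exchange}
If an arrangement has a gap, then there is an arrangement with fewer gaps.
\end{lemma}

\begin{proof}
One of the two vertices of the gap, say $x$, is good. Let $a$ and $b$ be the vertices standing next to $x$. At most one of them is bad, so we may name them so that $b$ is good.

By \eqref{next} and Corollary~\ref{input}(i), at least $6k$ elements $y\in xS$ satisfy $\langle a,y\rangle=G$. None of them is the identity, since $G$ is not cyclic. From these we discard:
\begin{itemize}
\item those that are bad (at most $k$, by Lemma~\ref{few});
\item those that lie in $F(b)$ (at most $k$, as $b$ is good);
\item those that stand next to a member of $F(x)$ (at most $2k$, as $x$ is good).
\end{itemize}
At most $4k$ elements are discarded, so some $y$ remains. Let $c$ and $d$ be the vertices standing next to $y$. By \eqref{next} we have $y\in xS\subseteq T(b)$ and $c,d\in T(y)=T(x)$. Since $y\notin F(b)$ and $c,d\notin F(x)$, we obtain
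\begin{equation}\label{four}
\langle a,y\rangle=\langle y,b\rangle=\langle c,x\rangle=\langle x,d\rangle=G.
\end{equation}
In particular $y\neq x$, because $x$ belongs to a gap, and $y\notin\{a,b\}$, because $G$ is not cyclic. Thus $x$ and $y$ are distinct and not consecutive, and exchanging them leaves $a,b,c,d$ in place, even if $\{a,b\}$ meets $\{c,d\}$:
$$
\ldots a,x,b\ldots c,y,d\ldots
\quad\longmapsto\quad
\ldots a,y,b\ldots c,x,d\ldots
$$
As $x$ and $y$ are good vertices of the same coset, the new ordering is an arrangement. By \eqref{four}, it has no gap containing $x$ or $y$, whereas the old one had a gap containing $x$. All other consecutive pairs are unchanged, so the number of gaps has decreased.
\end{proof}

By Lemma~\ref{exists}, we may choose an arrangement with as few gaps as possible. By Lemma~\ref{exchange} it has none, so it is a Hamiltonian cycle of $\Gamma(G)$. Theorem A follows.\hfill$\blacksquare$

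\section{Further directions}

Beyond the two conclusions of Corollary~\ref{input}, Section 3 uses only that $G/S$ is cyclic, that $G$ is not, and that $|S|>18$. It therefore proves the following criterion, in which $\eta$ takes the place of $\delta$ and may depend on the group.

\begin{prop}\label{criterion}
Let $G$ be a finite non-cyclic group, let $N\trianglelefteq G$ with $G/N$ cyclic and $|N|>18$, and let $0<\eta\leq1$. Suppose that each $x\neq1$ generates $G$ with at least $\eta|N|$ elements of every coset $Y$ such that $\langle xN,Y\rangle=G/N$, and that $P_2(G,N)\geq1-\eta^2/144$. Then $\Gamma(G)$ is Hamiltonian.
\end{prop}

Section 4 of \cite{Iorio} asks for an extension of Theorem A to groups with a unique minimal normal subgroup, and for an explicit value of $s_0$. We do not settle these questions. For both, Corollary 9 of \cite{HQ} gives an explicit lower bound on $P_2(G,N)$. What is still needed in order to apply Proposition~\ref{criterion} is a sufficiently strong explicit lower bound on $\eta$.

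\end{document}
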